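# Third-level gates in odd prime dimension are semi-Clifford: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aftab recently characterized the Clifford hierarchy by non-abelian cocycles and used this to prove that every third-level gate on three qudits of odd prime dimension is semi-Clifford. We prove the same statement for any number of qudits, using one trace computation and a few lines of linear algebra. We also give a short direct proof of the cocycle characterization, and we classify the third level explicitly.

## 1. Introduction

Let $p$ be a prime and $\mathcal H=(\mathbb C^p)^{\otimes n}$. Let $\mathcal C_0$ be the group of scalar unitaries, and let $\mathcal C_1$ be the Pauli group with all phases included. The Clifford hierarchy [10] is defined for $k\ge2$ by
$$\mathcal C_k=\{U\text{ unitary}: U\mathcal C_1U^*\subseteq \mathcal C_{k-1}\}.$$
Thus $\mathcal C_2$ is the Clifford group, the normalizer of $\mathcal C_1$. A unitary is *semi-Clifford* if it equals $CDC'$ with $C,C'\in\mathcal C_2$ and $D$ diagonal.

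**Theorem 1.** *For every odd prime $p$ and every $n\ge1$, every gate in $\mathcal C_3$ is semi-Clifford.*

### Previous results

For odd $p$, Theorem 1 was known for $n\le3$.

- De Silva [8] proved it for one qudit and for two qutrits.
- Chen and de Silva [6] proved it for two qudits, using algebraic geometry.
- Aftab [2] reproved the two-qudit case and proved the three-qudit case. That proof treats separately the possible codimensions of the kernel of a homomorphism $\mathbb F_p^6\to \mathrm{Sp}_6(\mathbb F_p)$. It uses Wong's theorem on abelian subgroups of Sylow subgroups of symplectic groups and a series of block-matrix computations.

For arbitrary $n$, third-level gates were known to have the weaker *generalized* semi-Clifford property, which allows an extra permutation factor. This is due to Beigi and Shor [4] for qubits and to Marcus, Subramanian and Dall'Agnol [13] for all primes. Admiral and Crann [1] proved the continuous-variable analogue of Theorem 1 by passing to Lie algebras, and raised the qudit statement as a question.

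The hypothesis that $p$ is odd is necessary. For qubits the conclusion holds when $n\le6$ [16] and fails when $n\ge7$, by an example of Gottesman and Mochon reported in [4].

### What is new

Section 3 gives a proof of Theorem 1 with no case analysis, classification theorem or cohomology. For $n=2,3$ it replaces the proofs above. For $n\ge4$ the theorem itself is, to our knowledge, new, and it answers the question in [1].

Section 4 reproves the other two theorems of [2], the integrability theorem and the cocycle characterization of $\mathcal C_k$. One averaging argument covers all primes, without Heisenberg groups or the Stone–von Neumann theorem. Section 5 derives an explicit classification of $\mathcal C_3$. Neither section is needed for Theorem 1.

### The idea and its sources

For $U\in\mathcal C_3$, the Clifford gates in $U\mathcal C_1U^*$ act on phase space by commuting affine symplectic maps. The key observation is that, modulo phases, this action is *simply transitive*.

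The trace computation showing this is familiar from the character theory of the Weil representation [12]. Passing from a simply transitive abelian affine group to a commutative bilinear product is a known device; see Caranti, Dalla Volta and Sala [5]. Over $\mathbb R$, Baues and Cortés [3] showed that symplectic groups of this kind come from cubic forms with isotropic support. Steps 2 and 3 below are a finite-field version of that fact. We use none of these results as a black box.

## 2. Notation and two standard lemmas

Put $\omega=e^{2\pi i/p}$ and $V=\mathbb F_p^n\oplus\mathbb F_p^n$, with the symplectic form
$$[(s,t),(s',t')]=t\cdot s'-s\cdot t'.$$
A *Lagrangian* is a maximal subspace on which this form vanishes. It has dimension $n$.

Let $X^s|r\rangle=|r+s\rangle$ and $Z^t|r\rangle=\omega^{t\cdot r}|r\rangle$, and write $X_i,Z_i$ for the generators on the $i$-th qudit. Except in Section 4, $p$ is odd. The Weyl operators are $w(s,t)=\omega^{-s\cdot t/2}Z^tX^s$, with the division taken in $\mathbb F_p$. They satisfy
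$$w(a)w(b)=\omega^{[a,b]/2}w(a+b), \tag{1}$$
$$w(a)w(b)w(a)^*=\omega^{[a,b]}w(b). \tag{2}$$
They form a basis of $\operatorname{End}(\mathcal H)$, and $\operatorname{tr}w(a)=0$ for $a\neq0$. A Pauli gate is a phase times some $w(a)$, and we call $a$ its *label*.

The following lemmas are standard (see [11] and [17, 8], respectively). We include proofs for completeness.

**Lemma A.** *For each $C\in\mathcal C_2$ there are unique $S\in\mathrm{Sp}(V)$ and $q\in V$ such that*
$$Cw(v)C^*=\omega^{[q,Sv]}w(Sv)\qquad(v\in V). \tag{3}$$
*Sending $C$ to the affine map $y\mapsto Sy+q$ is a group homomorphism with kernel $\mathcal C_0$. If $S=1$, then $C$ is a phase times $w(q)$.*

*Proof.* Write $Cw(v)C^*=\chi(v)w(Sv)$. Conjugating (1) and (2) by $C$ shows that $S$ is additive and preserves the form. Then (1) shows that $\chi$ is a character of $V$, which gives (3) for a unique $q$.

If $C'$ has data $(S',q')$, applying (3) twice shows that $CC'$ has data $(SS',\,Sq'+q)$. This is the composition law for affine maps. If $S=1$, then $w(q)^*C$ commutes with every $w(v)$ by (2), so it is scalar. Taking $q=0$ identifies the kernel. ∎

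**Lemma B.** *Let $U$ be unitary and $L$ a Lagrangian. If $U^*w(\ell)U\in\mathcal C_1$ for all $\ell\in L$, then $U$ is semi-Clifford.*

*Proof.* Let $P_1,\dots,P_n$ be commuting Pauli gates with independent labels and $P_i^p=1$. We first construct a Clifford gate $C$ with $CZ_iC^*=P_i$.

Extending the labels to a symplectic basis gives commuting Weyl operators $Q_1,\dots,Q_n$ with $P_iQ_j=\omega^{\delta_{ij}}Q_jP_i$. Take a joint unit eigenvector of the $P_i$, and apply powers of the $Q_j$ to obtain a vector $\psi$ fixed by every $P_i$. Define $C|r\rangle=Q_1^{r_1}\cdots Q_n^{r_n}\psi$. These vectors have distinct joint eigenvalues, so $C$ is unitary. It satisfies $CZ_iC^*=P_i$ and $CX_iC^*=Q_i$, so it is Clifford.

Now let $\ell_1,\dots,\ell_n$ be a basis of $L$. Apply the construction to the gates $w(\ell_i)$ to get $C$, and to the gates $U^*w(\ell_i)U$ to get $C'$. The latter have independent labels because no nontrivial product of their powers is scalar. Then $C^*UC'$ commutes with every $Z_i$, so it is diagonal. ∎

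## 3. Proof of Theorem 1

Let $U\in\mathcal C_3$. For $a\in V$ the gate $B_a=Uw(a)U^*$ is Clifford. Let
$$g_a(y)=S_ay+q_a$$
be its affine map. By (1) and Lemma A, $g_ag_b=g_{a+b}$. In particular the $g_a$ commute, and so do the $S_a$.

**Step 1: the map $a\mapsto q_a=g_a(0)$ is a bijection of $V$.**

Suppose $q_a=0$. By (3), the linear map $M\mapsto B_aMB_a^*$ on $\operatorname{End}(\mathcal H)$ permutes the basis $\{w(v)\}$ and fixes $w(0)$. Its trace is therefore at least $1$. But that trace equals
$$|\operatorname{tr}B_a|^2=|\operatorname{tr}w(a)|^2,$$
so $a=0$. Thus the point $0$ has trivial stabilizer under the action $a\mapsto g_a$, and its orbit has $|V|$ points.

**Step 2: $S_a-1$ depends linearly on $q_a$.**

By Step 1, each $x\in V$ equals $q_a$ for a unique $a$. Put $N_x=S_a-1$. For $x=q_a$ and $y=q_b$,
$$x+y+N_xy=g_ag_b(0)=g_bg_a(0)=x+y+N_yx.$$
Hence
$$N_xy=N_yx\qquad(x,y\in V). \tag{4}$$
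The right side is linear in $x$, so $x\mapsto N_x$ is linear.

**Step 3: $N_\ell=0$ for all $\ell$ in some Lagrangian.**

Since $1+N_x$ is symplectic,
$$[N_xu,v]+[u,N_xv]+[N_xu,N_xv]=0\qquad(u,v\in V).$$
Replacing $x$ by $-x$ changes the sign of the first two terms only. As $p$ is odd, we obtain
$$[N_xu,v]=-[u,N_xv] \tag{5}$$
and $[N_xu,N_xv]=0$. Together these give $N_x^2=0$. The $N_x$ commute, so
$$2N_xN_y=N_{x+y}^2-N_x^2-N_y^2=0.$$
Therefore $[N_xu,N_yv]=-[u,N_xN_yv]=0$ for all $x,y,u,v$. In other words, the images of all the $N_x$ span an isotropic subspace. Choose a Lagrangian $L$ containing it. For $\ell\in L$ and $y,z\in V$, equations (4) and (5) give
$$[N_\ell y,z]=[N_y\ell,z]=-[\ell,N_yz]=0.$$
So $N_\ell=0$.

**Conclusion.** Given $\ell\in L$, write $\ell=q_a$. Then $S_a=1+N_\ell=1$, so $Uw(a)U^*$ is a phase times $w(\ell)$ by Lemma A. Thus $U^*w(\ell)U\in\mathcal C_1$ for all $\ell\in L$, and $U$ is semi-Clifford by Lemma B. ∎

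## 4. The cocycle characterization

In this section $p$ is any prime. For $p=2$ take $w(s,t)=Z^tX^s$. The choice of phases is irrelevant here, and (2) and the basis property still hold.

The formula $\tau_a(M)=w(a)Mw(a)^*$ defines an action of $V$ on $\operatorname{End}(\mathcal H)$ whose fixed points are the scalars. A *cocycle* is a map $A$ from $V$ to the unitary group satisfying
$$A(a+b)=\tau_b(A(a))\,A(b).$$
For a unitary $U$, the quantum derivatives $A_U(a)=\tau_a(U)U^*$ form a cocycle, by cancellation.

**Theorem 2** (Aftab [2]). *The map $U\mapsto A_U$ is a bijection from unitaries modulo phase to cocycles. For every $k\ge1$ it restricts to a bijection from $\mathcal C_k$ modulo phase to the cocycles with values in $\mathcal C_{k-1}$.*

The proof adapts the classical averaging proof of Hilbert's Theorem 90 [15, Chapter X].

*Proof.* Given a cocycle $A$ and $c\in V$, put
$$M_c=\sum_{a\in V}A(a)^*\,\tau_a(w(c)).$$
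The cocycle identity gives $\tau_b(A(a)^*)=A(b)A(a+b)^*$, so $\tau_b(M_c)=A(b)M_c$. By (2),
$$\sum_cM_c\,w(c)^*=\sum_aA(a)^*\sum_c\omega^{[a,c]}=|V|\,A(0)^*\ne0,$$
so some $M_c$ is nonzero. Then $M_c^*M_c$ is $\tau$-invariant, hence a positive scalar. Rescaling $M_c$ gives a unitary $U$ with $A_U=A$. If also $A_{U'}=A$, then $U^*U'$ is $\tau$-invariant, hence a phase. This proves the first assertion.

By induction on $j\ge1$, each $\mathcal C_j$ is closed under left and right multiplication by Pauli gates. Since $A_U(a)=w(a)\cdot Uw(a)^*U^*$, the second assertion for $k\ge2$ is the definition of $\mathcal C_k$.

For $k=1$, the cocycle $A_U$ is scalar-valued exactly when $U$ is a joint eigenvector of the $\tau_a$. By (2), the $w(c)$ form an eigenbasis with distinct characters, so this happens exactly when $U\in\mathcal C_1$. ∎

## 5. An explicit description of the third level

Let $p$ be odd again. In [2] the third level is described through the zero sets of cohomological obstruction maps. The proof of Theorem 1 gives an explicit parametrization, parallel to the continuous-variable one in [1].

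Let $\mathcal T$ be the set of symmetric trilinear forms $T$ on $V$ such that $T(\ell,\cdot,\cdot)=0$ for all $\ell$ in some Lagrangian. For $U\in\mathcal C_3$ put
$$T_U(x,y,z)=[N_xy,z].$$
By (4), (5) and Step 3, $T_U\in\mathcal T$.

For an integer-valued symmetric trilinear form $F$ on $\mathbb Z^n$, define the cubic phase gate $D_F|r\rangle=f(r)|r\rangle$ (compare [7]) by
$$f(r)=\omega^{F(r,r,r)/6}\quad(p\ge5),\qquad f(r)=e^{-2\pi iF(r,r,r)/9}\quad(p=3).$$
For $p\ge5$ the division is in $\mathbb F_p$. For $p=3$ the function is well defined because $F(r,r,r)$ modulo $9$ depends only on $r$ modulo $3$.

**Corollary 3.** *The map $U\mathcal C_2\mapsto T_U$ is a bijection from $\{U\mathcal C_2:U\in\mathcal C_3\}$ to $\mathcal T$. The third level consists exactly of the gates $CD_FC'$ with $C,C'\in\mathcal C_2$. In particular, it is closed under inverses.*

*Proof.* Note that $\mathcal C_2\mathcal C_3\mathcal C_2=\mathcal C_3$, directly from the definition.

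*The map is well defined and injective.* The form $T_U$ and the group of affine maps
$$G_U=\{\,y\mapsto x+y+N_xy\ :\ x\in V\}$$
determine each other. By Lemma A, the preimage of $G_U$ in $\mathcal C_2$ is $U\mathcal C_1U^*$. So $T_U=T_{U'}$ if and only if $U\mathcal C_1U^*=U'\mathcal C_1U'^*$, that is, if and only if $U^*U'\in\mathcal C_2$.

*The form attached to $D_F$.* For every odd $p$,
$$f(r+s)=f(r)f(s)\,\omega^{(F(s,s,r)+F(s,r,r))/2}.$$
Identify linear forms on $\mathbb F_p^n$ with vectors, and set $E_s|r\rangle=\omega^{F(s,r,r)/2}|r\rangle$. Evaluating on basis vectors gives
$$D_F\,w(s,t)\,D_F^*=f(s)\,w(s,t)\,Z^{F(s,s,\cdot)/2}E_s,$$
$$E_s\,w(s',t')\,E_s^*=w\big(s',\,t'+F(s,s',\cdot)\big).$$
Hence $D_F\in\mathcal C_3$. For this gate, $x=q_{(s,t)}$ has first component $s$, and $N_x(s',t')=(0,F(s,s',\cdot))$. Thus $T_{D_F}$ is $F$ modulo $p$, evaluated on first components.

*The map is surjective.* Let $T\in\mathcal T$, with associated Lagrangian $L$. The construction in Lemma B gives a Clifford gate $C$ whose linear part $R$ maps $0\oplus\mathbb F_p^n$ onto $L$. After multiplying $C$ on the left by a Weyl operator, its affine map is $R$ itself.

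The form $T(R\,\cdot,R\,\cdot,R\,\cdot)$ depends only on first components, so it equals $T_{D_F}$ for some $F$. Since $G_{CD_F}=RG_{D_F}R^{-1}$, we have
$$T_{CD_F}(Rx,Ry,Rz)=T_{D_F}(x,y,z).$$
Hence $T_{CD_F}=T$.

By injectivity, every $U\in\mathcal C_3$ therefore lies in some coset $CD_F\mathcal C_2$. Finally, $D_F^*=D_{-F}$ gives closure under inverses. ∎

As a check, for $n=1$ there are $p+1$ Lagrangians, so $|\mathcal T|=1+(p+1)(p-1)=p^2$. There are $p^3(p^2-1)$ Clifford gates modulo phase. This gives $p^5(p^2-1)$ third-level gates modulo phase, the known count [8, 9].

**Remark (odd composite dimension).** Lemma A and Steps 1–3 hold verbatim with $\mathbb F_p$ replaced by $\mathbb Z/d\mathbb Z$ for any odd $d$, since the only division is by $2$. A Lagrangian then means a maximal isotropic subgroup, or equivalently an isotropic subgroup of order $d^n$. So in every odd dimension and for every $n$, a third-level gate conjugates some maximal abelian Pauli subgroup onto another. Qi and Sarkar [14] call such gates *Lagrangian semi-Clifford*. They proved the weaker generalized semi-Clifford property for $n=1$, and showed that the diagonal form $CDC'$ can fail when $d$ is not square-free.

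## References

1. T. Admiral and J. Crann, *The continuous variable Clifford hierarchy*, arXiv:2611.38284 (2026).
2. J. Aftab, *A cohomological characterization of the Clifford hierarchy*, arXiv:2610.06699 (2026).
3. O. Baues and V. Cortés, *Abelian simply transitive affine groups of symplectic type*, Ann. Inst. Fourier 52 (2002), 1729–1751.
4. S. Beigi and P. W. Shor, *$\mathcal C_3$, semi-Clifford and generalized semi-Clifford operations*, Quantum Inf. Comput. 10 (2010), 41–59.
5. A. Caranti, F. Dalla Volta and M. Sala, *Abelian regular subgroups of the affine group and radical rings*, Publ. Math. Debrecen 69 (2006), 297–308.
6. I. Chen and N. de Silva, *Characterising semi-Clifford gates using algebraic sets*, Commun. Math. Phys. 405 (2024).
7. S. X. Cui, D. Gottesman and A. Krishna, *Diagonal gates in the Clifford hierarchy*, Phys. Rev. A 95 (2017), 012329.
8. N. de Silva, *Efficient quantum gate teleportation in higher dimensions*, Proc. R. Soc. A 477 (2021), 20200865.
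9. N. de Silva and O. Lautsch, *The Clifford hierarchy for one qubit or qudit*, arXiv:2501.07939 (2025).
10. D. Gottesman and I. L. Chuang, *Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations*, Nature 402 (1999), 390–393.
11. D. Gross, *Hudson's theorem for finite-dimensional quantum systems*, J. Math. Phys. 47 (2006), 122107.
12. R. Howe, *On the character of Weil's representation*, Trans. Amer. Math. Soc. 177 (1973), 287–298.
13. M. Marcus, S. Subramanian and M. Dall'Agnol, *The generalized semi-Clifford conjecture holds at level 4*, arXiv:2609.38751 (2026).
14. Y. Qi and R. Sarkar, *Semi-Cliffordness of the Clifford hierarchy for a single qudit in composite dimensions*, arXiv:2610.06836 (2026).
15. J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.
16. R. T. Wang and B. Z. Zhang, *When is the Clifford hierarchy generalized semi-Clifford?*, arXiv:2610.06402 (2026).
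17. B. Zeng, X. Chen and I. L. Chuang, *Semi-Clifford operations, structure of $\mathcal C_k$ hierarchy, and gate complexity for fault-tolerant quantum computation*, Phys. Rev. A 77 (2008), 042313.
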